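\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral projectors and long time Strichartz estimates]
{On spectral projectors and long time Strichartz estimates on product spaces $\T^m\times\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m,n\ge1$, $d=m+n$, and let $P_{\lambda,\delta}$ be the spectral projector of $\sqrt{-\Delta}$ on $\T^m\times\R^n$ for the window $[\lambda-\delta,\lambda+\delta]$. We prove that
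$$
\|P_{\lambda,\delta}\|_{L^2\to L^p}\le C_\eps\lambda^\eps
\Big(\lambda^{\frac{d-1}2-\frac dp}\delta^{\frac12}+(\lambda\delta)^{\frac{d-1}2(\frac12-\frac1p)}\Big)
$$
for all $2\le p\le\infty$ and $\lambda^{-1}\le\delta\le1$. Germain and Rydin Myerson conjectured this bound for tori and proved it for $\T\times\R$. For $d\ge3$ we deduce uniform $L^{2d/(d+2)}\to L^{2d/(d-2)}$ resolvent bounds at distance $|z|^\kappa$ from the spectrum, for every $\kappa>0$. We also determine the Strichartz constant of $\T^m\times\R^n$ at frequency $N$ on time intervals of arbitrary length, up to a factor $N^\eps$, which settles a problem of Deng, Di, Ma, Yan and Yang. Examples show that the exponents in all three results are optimal up to arbitrarily small losses.
\end{abstract}

\maketitle

\section{Introduction}

Consider the spectral projectors
$$
P_{\lambda,\delta}=\mathbf 1_{[\lambda-\delta,\lambda+\delta]}(\sqrt{-\Delta}),\qquad \lambda\ge1,\quad 0<\delta\le1,
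$$
on a complete Riemannian manifold of dimension $d$. For $2\le p\le\infty$ we always write
$$
\sigma=\frac12-\frac1p.
$$
On a closed manifold, Sogge \cite{So} obtained the sharp bound
$$
\|P_{\lambda,1}\|_{L^2\to L^p}\le C\big(\lambda^{d\sigma-\frac12}+\lambda^{\frac{d-1}2\sigma}\big).
$$
For small $\delta$ the norm depends on the global geometry. Germain and Rydin Myerson \cite{GM1} conjectured that on a flat torus
\begin{equation}\label{conj}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\le C_\eps\lambda^\eps
\Big(\lambda^{d\sigma-\frac12}\delta^{\frac12}+(\lambda\delta)^{\frac{d-1}2\sigma}\Big),
\qquad \lambda^{-1}\le\delta\le1.
\end{equation}
The two terms come from concentration at a point and along a closed geodesic. The case $\delta=\lambda^{-1}$ contains Bourgain's conjecture on toral eigenfunctions \cite{Bo}. For $p\le 2(d+1)/(d-1)$, the bound \eqref{conj} follows from the decoupling theorem of Bourgain and Demeter \cite{BD}. Partial results for larger $p$ can be found in \cite{BSSY,Hi,GM1,DG,GMP}, and a survey in \cite{Ge}.

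This article concerns the spaces
$$
X=\T^m\times\R^n,\qquad \T=\R/2\pi\Z,\qquad m,n\ge1,\qquad d=m+n,
$$
on which both kinds of concentration are still present. Germain and Rydin Myerson \cite{GM2} proved \eqref{conj} on $\T\times\R$. They anticipated extensions to higher dimensions, but we know of no earlier proof of the full range for any $d\ge3$. Our first and main goal is to prove it for all $m$ and $n$.

\begin{theorem}\label{th1}
Let $m,n\ge1$. On $X=\T^m\times\R^n$, the estimate \eqref{conj} holds for all $2\le p\le\infty$, $\eps>0$, $\lambda\ge1$ and $\lambda^{-1}\le\delta\le1$.
\end{theorem}

Our starting point is the work of Chen, Guo, Shen and Yan \cite{CGSY} on local smoothing for the Schr\"odinger equation on $X$. Following Barron \cite{Ba}, they apply decoupling to the sliced frequency set $\Z^m\times\R^n$. They also use the product structure to argue in one factor while the other variable is frozen. We combine these two devices. Where the Euclidean frequency has size $\rho$, we freeze the Euclidean variable and decouple in $\T^m$ down to scale $\rho$. This is essentially free for $p\le 2d/(d-2)$. Only the remaining scales are decoupled in all $d$ variables, and the loss in that step is compensated by the thinness of the slices. Our treatment of this second step, by Bernstein's inequality and interpolation, is taken from \cite{Hi,GM1}.

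Theorem \ref{th1} has a consequence for resolvents. Kenig, Ruiz and Sogge \cite{KRS} proved that on $\R^d$, $d\ge3$,
\begin{equation}\label{res}
\|(-\Delta-z)^{-1}f\|_{L^{2d/(d-2)}}\le C\|f\|_{L^{2d/(d+2)}}
\end{equation}
uniformly in $z\in\mathbb C\setminus[0,\infty)$. Set
$$
\Omega_\kappa=\big\{z\in\mathbb C:\ |z|\ge1,\ \operatorname{dist}(z,[0,\infty))\ge|z|^\kappa\big\}.
$$
On closed manifolds \eqref{res} holds in $\Omega_{1/2}$ by \cite{DKS}, and the exponent $1/2$ is optimal on spheres \cite{BSSY}. On tori it has been lowered to smaller positive values, for instance to slightly below $1/3$ in \cite{Hi}; see \cite{GM1,GMP} for later progress. On $X$, any positive exponent will do.

\begin{theorem}\label{th2}
Let $m,n\ge1$, $d\ge3$ and $\kappa>0$. Then \eqref{res} holds on $X$ for all $z\in\Omega_\kappa$, with $C=C(m,n,\kappa)$.
\end{theorem}

A window of width $\delta$ corresponds to the Schr\"odinger flow over a time $(\lambda\delta)^{-1}$, so Theorem \ref{th1} concerns times at most $1$. Our second goal is to treat longer times. Given $N\ge1$ and a positive integer $T$, let $A_{p,q}(T,N)$ be the least constant $A$ such that
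$$
\Big(\sum_{j=0}^{T-1}\|e^{it\Delta}f\|_{L^p(X\times[j,j+1])}^q\Big)^{1/q}\le A\|f\|_{L^2(X)}
$$
whenever $\hat f$ is supported in $[-N,N]^d$. For $q=p$ this is the Strichartz constant on $[0,T]$. We write $A_p(N)$ for its value at $T=1$, and $K_p(N)$ for the corresponding constant on $\T^m\times[0,1]$, with frequencies in $[-N,N]^m$. By \cite{Ba}, \cite{BD} and the standard examples,
\begin{equation}\label{known}
\begin{aligned}
c\big(1+N^{(d+2)\sigma-1}\big)&\le A_p(N)\le C_\eps N^\eps\big(1+N^{(d+2)\sigma-1}\big),\\
c\big(1+N^{(m+2)\sigma-1}\big)&\le K_p(N)\le C_\eps N^\eps\big(1+N^{(m+2)\sigma-1}\big).
\end{aligned}
\end{equation}
For $2+4/d<p<2+4/n$, Barron's global estimate \cite{Ba} bounds $A_{p,p}(T,N)$ by the product $CT^{\frac1p-\frac{n\sigma}2}N^{(d+2)\sigma-1}$ of two growing factors. Deng, Di, Ma, Yan and Yang \cite{DDMYY} obtained improvements for $d=3$, and used examples to predict the size of $A_{p,p}(T,N)$ up to $N^\eps$ in general. The next theorem determines it.

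\begin{theorem}\label{th3}
Let $m,n\ge1$ and $2<p,q<\infty$. Then, with constants independent of $T$ and $N$,
\begin{equation}\label{long}
A_{p,q}(T,N)\approx A_p(N)+T^{\frac1q-\frac{n\sigma}2}K_p(N).
\end{equation}
In particular $cB\le A_{p,p}(T,N)\le C_\eps N^\eps B$, where
$$
B=N^{\frac d2-\frac{d+2}p}+T^{\frac{n+2}{2p}-\frac n4}\big(1+N^{\frac m2-\frac{m+2}p}\big).
$$
\end{theorem}

For example, on $\T\times\R$ with $p=5$, the product $N^{1/5}T^{1/20}$ is replaced by the sum $N^{1/5}+T^{1/20}$.

As in \cite{CGSY}, the proof localizes in the Euclidean variable only, which commutes with the periodic flow. The closest earlier result is due to Yang \cite{Ya}, who showed that at the exponent $p=2+4/d$ the global-in-time constant is comparable to the periodic one. He adds one Euclidean direction at a time by a lifting theorem, based on the fact that few wave packets pass through two given cells at separated times. The same fact underlies \eqref{two} below, and his lifting theorem may well offer another route to the case $q=p$. Our argument is instead a direct off-diagonal estimate, Lemma \ref{off}. That lemma also extends Theorem \ref{th1} to narrower windows.

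\begin{corollary}\label{cor}
Let $2<p<\infty$, and suppose that $p\le2+4/m$ or that $n\ge m+2$. Then on $X$, for $\lambda\ge1$ and $0<\delta\le\lambda^{-1}$,
$$
\|P_{\lambda,\delta}\|_{L^2\to L^p}\le C_\eps\delta^{-\eps}\Big(\lambda^{d\sigma-\frac12}\delta^{\frac12}+(\lambda\delta)^{\frac{n\sigma}2}\Big).
$$
\end{corollary}

The next proposition gives matching lower bounds for these results. Part (ii) shows that Theorem \ref{th2} fails for every $\kappa<0$. We do not decide the case $\kappa=0$.

\begin{proposition}\label{sharp}
(i) If $\lambda$ is a positive integer, $0<\delta\le1$ and $2\le p\le\infty$, then on $X$
$$
\|P_{\lambda,\delta}\|_{L^2\to L^p}\ge c\Big(\lambda^{d\sigma-\frac12}\delta^{\frac12}
+(\lambda\delta)^{\frac{n\sigma}2}(1+\lambda\delta)^{\frac{m-1}2\sigma}\Big).
$$

(ii) If $d\ge3$, $j\in\Z$ and $\eta>0$, then the best constant in \eqref{res} on $X$ at $z=j^2+i\eta$ is at least $c\eta^{-m/d}$.

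(iii) If $2<p,q<\infty$, then $A_{p,q}(T,N)\ge cT^{\frac1q-\frac{n\sigma}2}K_p(N)$.
\end{proposition}

Section \ref{s2} collects the Bernstein and decoupling inequalities that we need. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and Section \ref{s5} ends with the proof of Corollary \ref{cor}. The examples are given in Section \ref{s6}.

\medskip
\noindent{\bf Notation.}
The letters $c$ and $C$ stand for positive constants, possibly different at each occurrence, which may depend on $m,n,p,q$ and $\kappa$. Any further dependence is shown by a subscript. We write $A\approx B$ for $cB\le A\le CB$.

\section{Preliminaries}\label{s2}

Points of $X$ are denoted by $(x,y)$ and frequencies by $\zeta=(k,\xi)\in\Z^m\times\R^n$. The Fourier transform is normalized so that
$$
f(x,y)=\sum_{k\in\Z^m}\int_{\R^n}\hat f(k,\xi)e^{i(k\cdot x+\xi\cdot y)}\,d\xi.
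$$
For $E\subset\R^d$, let $P_E$ be the multiplier with symbol $\mathbf 1_E$. Let $|E|$ be the measure of $E\cap(\Z^m\times\R^n)$ for the product of counting measure and Lebesgue measure. Interpolation between $p=2$ and $p=\infty$ gives
\begin{equation}\label{bern1}
\|P_Ef\|_{L^p(X)}\le C|E|^\sigma\|P_Ef\|_{L^2(X)}.
\end{equation}
If $\hat f$ is supported in $\{|\zeta|\le2\lambda\}$ with $\lambda\ge1$, then Young's inequality gives
\begin{equation}\label{bern2}
\|f\|_{L^{p_2}(X)}\le C\lambda^{d(\frac1{p_1}-\frac1{p_2})}\|f\|_{L^{p_1}(X)},\qquad 1\le p_1\le p_2\le\infty.
\end{equation}

We use the decoupling theorem \cite[Theorem 1.1]{BD} for the sphere, in its usual rescaled form at and below the critical exponent.

\begin{proposition}[\cite{BD}]\label{BD}
Let $\ell\ge2$, $0\le\sigma\le1/(\ell+1)$, $\lambda\ge1$ and $1\le\rho\le4\lambda$. Let $\tau$ run over a grid of half-open cubes of side $\rho$ in $\R^\ell$. Suppose that $F_\tau\in L^p(\R^\ell)$ has Fourier support in
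$2\tau\cap\{||\zeta|-\lambda|\le5\rho^2/\lambda\}$. Then
$$
\Big\|\sum_\tau F_\tau\Big\|_{L^p(\R^\ell)}\le C_\eps\lambda^\eps\Big(\sum_\tau\|F_\tau\|_{L^p(\R^\ell)}^2\Big)^{1/2}.
$$
\end{proposition}

It passes to periodic variables in the same way as in \cite{BD,Ba,CGSY}.

\begin{corollary}\label{dec}
Let $Y$ be $\T^m$ or $X$, and let $\ell=\dim Y$. Let $\sigma,\lambda,\rho$ and the cubes $\tau$ be as in Proposition \ref{BD}. If $f\in L^2(Y)$ has Fourier support in $\{||\zeta|-\lambda|\le4\rho^2/\lambda\}$, then
$$
\|f\|_{L^p(Y)}\le C_\eps\lambda^\eps\Big(\sum_\tau\|P_\tau f\|_{L^p(Y)}^2\Big)^{1/2}.
$$
\end{corollary}

\begin{proof}
If $\ell=1$, only boundedly many $\tau$ contribute and the triangle inequality suffices. Let $\ell\ge2$, so that $p<\infty$. Take a nonzero Schwartz function $\Phi$ on $\R^m$ with compactly supported Fourier transform. For small $h>0$, Proposition \ref{BD} applies to the functions $F_\tau=\Phi(hx)P_\tau f$ on $\R^\ell$. For every $g\in L^p(Y)$,
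$$
\lim_{h\to0}h^m\|\Phi(hx)g\|_{L^p(\R^\ell)}^p=(2\pi)^{-m}\|\Phi\|_{L^p(\R^m)}^p\|g\|_{L^p(Y)}^p,
$$
so the claim follows on letting $h\to0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

Put
$$
r=\sqrt{\lambda\delta}\in[1,\lambda],\qquad S=\{\zeta\in\R^d:\ ||\zeta|-\lambda|\le\delta\}.
$$
Thus $P_{\lambda,\delta}=P_S$, and
\begin{equation}\label{shell}
\big||k|^2+|\xi|^2-\lambda^2\big|\le3r^2,\qquad (k,\xi)\in S.
\end{equation}
We partition $S$ according to the size of $\xi$. Let $S_r=S\cap\{|\xi|\le r\}$, and let
$$
S_\rho=S\cap\{\rho/2<|\xi|\le\rho\},\qquad \rho=2r,4r,\dots.
$$
Only the $O(\log(2\lambda))$ values $\rho\le4\lambda$ occur. We first measure the part of $S_\rho$ in a cube of side $r$.

\begin{lemma}\label{cap}
For every cube $\theta\subset\R^d$ of side $r$ with sides parallel to the axes,
$$
|S_\rho\cap\theta|\le CV_\rho,\qquad\text{where}\quad V_\rho=r^{d-1}\Big(\delta+\frac r\rho\Big).
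$$
\end{lemma}

\begin{proof}
Fix a point $(k^0,\xi^0)\in S_\rho\cap\theta$. We claim that for each $k$, the slice $\{\xi:(k,\xi)\in S_\rho\cap\theta\}$ has measure at most $Cr^{n+1}/\rho$. This is clear if $\rho\le4\sqrt n\,r$. Otherwise $|\xi^0_i|\ge\rho/(2\sqrt n)$ for some $i$. Then $\xi_i$ has constant sign on $\theta$ and satisfies $|\xi_i|\ge\rho/(4\sqrt n)$. When $k$ and the other coordinates of $\xi$ are fixed, \eqref{shell} confines $\xi_i$ to an interval of length $Cr^2/\rho$. The claim follows.

Next we show that at most $Cr^{m-1}(1+\rho r/\lambda)$ points $k\in\Z^m$ have a nonempty slice. If $\rho\ge\lambda/4$, the trivial bound $(2r)^m$ suffices. Let $\rho<\lambda/4$. Then $|k^0|^2\ge\lambda^2-4\rho^2\ge3\lambda^2/4$ by \eqref{shell}, so $|k^0_i|\ge c\lambda$ for some $i$. For $(k,\xi)\in S_\rho\cap\theta$ we have
$$
2|k^0\cdot(k-k^0)|\le|k-k^0|^2+6r^2+\big||\xi|^2-|\xi^0|^2\big|\le C\rho r.
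$$
There are at most $(2r)^{m-1}$ choices for the coordinates other than $k_i$, and each choice leaves at most $C(1+\rho r/\lambda)$ values of $k_i$.

The product of the two bounds is $C(r^d/\rho+r^{d+1}/\lambda)=CV_\rho$.
\end{proof}

The next proposition contains the two decoupling steps.

\begin{proposition}\label{band}
Let $1/(d+1)\le\sigma\le1/d$. Then
\begin{equation}\label{eband}
\|P_{S_\rho}\|_{L^2\to L^p}\le C_\eps\lambda^\eps\Big(\frac\rho r\Big)^{(d+1)\sigma-1}V_\rho^\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ run over a grid of cubes of side $\rho$ in $\R^m$, and put $E_\tau=S_\rho\cap(\tau\times\R^n)$. For fixed $y$, the function $P_{S_\rho}f(\cdot,y)$ is a trigonometric polynomial on $\T^m$. By \eqref{shell} its frequencies satisfy $||k|^2-\lambda^2|\le4\rho^2$, and hence $||k|-\lambda|\le4\rho^2/\lambda$. Since $n\ge1$, we have $\sigma\le1/d\le1/(m+1)$. We may therefore apply Corollary \ref{dec} on $\T^m$. Taking the $L^p$ norm in $y$ and using Minkowski's inequality, we get
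\begin{equation}\label{first}
\|P_{S_\rho}f\|_{L^p(X)}\le C_\eps\lambda^\eps\Big(\sum_\tau\|P_{E_\tau}f\|_{L^p(X)}^2\Big)^{1/2}.
\end{equation}

Now fix $\tau$, and let $\theta$ run over a grid of cubes of side $r$ in $\R^d$. Put $p_c=2(d+1)/(d-1)$, which corresponds to $\sigma=1/(d+1)$. Since $\delta=r^2/\lambda$, Corollary \ref{dec} applies on $X$ with $r$ in place of $\rho$. Together with \eqref{bern1} and Lemma \ref{cap}, it gives
$$
\|P_{E_\tau}f\|_{L^{p_c}}\le C_\eps\lambda^\eps\Big(\sum_\theta\|P_{E_\tau\cap\theta}f\|_{L^{p_c}}^2\Big)^{1/2}
\le C_\eps\lambda^\eps V_\rho^{\frac1{d+1}}\|f\|_{L^2}.
$$
The set $E_\tau$ has diameter at most $C\rho$ and lies within distance $\delta\le r$ of the sphere of radius $\lambda$. It therefore meets at most $C(\rho/r)^{d-1}$ cubes $\theta$. By \eqref{bern1} and Lemma \ref{cap} again,
$$
\|P_{E_\tau}f\|_{L^\infty}\le C(\rho/r)^{\frac{d-1}2}V_\rho^{\frac12}\|f\|_{L^2}.
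$$
The affine function $(d+1)\sigma-1$ equals $0$ at $p=p_c$ and $(d-1)/2$ at $p=\infty$. By the Riesz--Thorin theorem, $\|P_{E_\tau}\|_{L^2\to L^p}$ is thus bounded by the right side of \eqref{eband}. We apply this bound to each function $P_{E_\tau}f$ in \eqref{first} and sum by orthogonality in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that $1/(d+1)\le\sigma\le1/d$. By Proposition \ref{band},
$$
\|P_{S_\rho}\|_{L^2\to L^p}\le C_\eps\lambda^\eps r^{(d-1)\sigma}
\Big[\Big(\frac\rho r\Big)^{(d+1)\sigma-1}\delta^\sigma+\Big(\frac\rho r\Big)^{d\sigma-1}\Big].
$$
The second term in the bracket is at most $1$, and $r^{(d-1)\sigma}=(\lambda\delta)^{\frac{d-1}2\sigma}$. The first term is nondecreasing in $\rho\le4\lambda$, and
$$
r^{(d-1)\sigma}\Big(\frac\lambda r\Big)^{(d+1)\sigma-1}\delta^\sigma=\lambda^{d\sigma-\frac12}\delta^{\frac12}.
$$
Summing over $\rho$ proves \eqref{conj} in this range.

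At $\sigma=1/(d+1)$ the second term in \eqref{conj} is the larger one, because $\delta\le1$. Interpolation with $\|P_S\|_{L^2\to L^2}\le1$ then gives \eqref{conj} for $0\le\sigma\le1/(d+1)$.

At $\sigma=1/d$ the bound is $C_\eps\lambda^\eps(\lambda\delta)^{1/2}$, because $\lambda\delta\ge1$. For $\sigma>1/d$, \eqref{bern2} then gives the bound $C_\eps\lambda^\eps\lambda^{d\sigma-1}(\lambda\delta)^{1/2}$, which is the first term in \eqref{conj}.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

We follow the scheme of \cite{BSSY,Hi}. The resolvent is written through the wave group and decomposed dyadically in time. A kernel bound then removes the factor $\lambda^\eps$ coming from Theorem \ref{th1}.

We may assume that $\kappa<1$ and, by complex conjugation, that $\operatorname{Im}z\ge0$. Write $z=w^2$, where $w=\lambda+i\mu$ with $\lambda\ge0$ and $\mu>0$, and put $L=|w|\ge1$. Since $\operatorname{dist}(z,[0,\infty))\le2\mu L$, the hypothesis $z\in\Omega_\kappa$ gives
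\begin{equation}\label{mu}
\mu\ge\tfrac12L^{2\kappa-1}.
\end{equation}
Choose $\beta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\psi(t)=\beta(t)-\beta(2t)$. Then
$$
\frac1{s^2-w^2}=\frac iw\int_0^\infty e^{iwt}\cos(ts)\,dt=a_0(s)+\sum_{R=2,4,8,\dots}a_R(s),
$$
where $a_0$ and $a_R$ are obtained by inserting $\beta(t)$ and $\psi(t/R)$ in the integral. Integration by parts shows that, for $s\ge0$ and every $M$,
\begin{equation}\label{symbol}
|a_R(s)|\le C_M\frac RLe^{-\mu R/4}\big(1+R|s-\lambda|\big)^{-M}.
\end{equation}

\begin{lemma}\label{pieces}
Let $R\ge2$. On $X$ we have
\begin{equation}\label{p1}
\|a_R(\sqrt{-\Delta})\|_{L^1\to L^\infty}\le CL^{-1}(LR)^{\frac{d-1}2},
\end{equation}
and, for $1/(d+1)\le\sigma\le1/d$,
\begin{equation}\label{p2}
\|a_R(\sqrt{-\Delta})\|_{L^{p'}\to L^p}\le C_\eps L^\eps e^{-\mu R/4}\Big(L^{2d\sigma-2}+\Big(\frac RL\Big)^{\frac1d}+\frac RL\Big).
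\end{equation}
\end{lemma}

\begin{proof}
Let $H(v)$ be the convolution kernel of $a_R(\sqrt{-\Delta})$ on $\R^d$. By finite speed of propagation it vanishes for $|v|>2R$. For $|v|\ge R/4$, the decay of the Fourier transform of surface measure and \eqref{symbol} give
$$
|H(v)|\le C\int_0^\infty|a_R(s)|(sR)^{-\frac{d-1}2}s^{d-1}\,ds\le CL^{-1}(L/R)^{\frac{d-1}2}.
$$
The kernel of $\cos(t\sqrt{-\Delta})$ on $\R^d$ is homogeneous of degree $-d$ in $(v,t)$ and smooth for $|v|<t$. It is therefore $O(t^{-d})$ for $|v|\le t/2$. For $|v|<R/4$ this gives the stronger bound $|H(v)|\le CL^{-1}R^{1-d}$. The kernel on $X$ is the sum of the translates of $H$ by $2\pi\Z^m\times\{0\}$. At most $CR^m\le CR^{d-1}$ of them are nonzero at any point, and \eqref{p1} follows.

For \eqref{p2}, let $\Lambda\ge2$ and let $I\subset[0,\Lambda]$ be an interval of length at most $1/R$. We claim that
\begin{equation}\label{interval}
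\|\mathbf 1_I(\sqrt{-\Delta})\|_{L^2\to L^p}^2\le C_\eps\Lambda^\eps\Big(\frac{\Lambda^{2d\sigma-1}}R+\Big(\frac\Lambda R\Big)^{1-\frac1d}+1\Big).
\end{equation}
Let $\nu$ be the right endpoint of $I$. If $\nu\le1$, the claim follows from \eqref{bern1}. Otherwise apply Theorem \ref{th1} with center $\nu$ and $\delta=\max(1/R,1/\nu)$. When $\delta=1/\nu$ it gives the bound $C_\eps\nu^\eps$, since $\sigma\le1/d$. When $\delta=1/R$ it gives the first two terms of \eqref{interval}, since $2d\sigma\ge1$ and $(d-1)\sigma\le1-1/d$.

Now let $I_j=[\lambda+j/R,\lambda+(j+1)/R)\cap[0,\infty)$ for $j\in\Z$. Factoring through $L^2$, we have
$$
\|a_R(\sqrt{-\Delta})\|_{L^{p'}\to L^p}\le\sum_j\Big(\sup_{I_j}|a_R|\Big)\|\mathbf 1_{I_j}(\sqrt{-\Delta})\|_{L^2\to L^p}^2.
$$
We obtain \eqref{p2} from \eqref{interval} with $\Lambda=2L(1+|j|)$ and \eqref{symbol} with $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
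Let $p=2d/(d-2)$, so that $\sigma=1/d$. We begin with $a_0$. Write $\beta(t)=\int b(u)e^{iut}\,du$ with $b$ a Schwartz function. Then
$$
a_0(s)=\int_\R b(u)\,\frac{w+u}w\,\frac{du}{s^2-(w+u)^2}.
$$
Here $(w+u)^2\notin[0,\infty)$ and $|(w+u)/w|\le1+|u|$. So the Euclidean estimate \eqref{res} bounds $a_0(\sqrt{-\Delta})$ from $L^{p'}(\R^d)$ to $L^p(\R^d)$, uniformly in $z$. Its kernel is supported in $\{|v|\le2\}$. To evaluate the operator on $X$ over the strip $[0,2\pi]^m\times\R^n$, we thus need the periodic extension of $f$ only on $3^m$ translates of the strip. Hence the same bound holds on $X$.

Next let $R\le L^{1-\kappa}$. Define $p_0$ by
$$
\sigma_0=\frac12-\frac1{p_0}=\frac1d-\frac\kappa{2d^2}\in\Big[\frac1{d+1},\frac1d\Big).
$$
Then $2d\sigma_0-2=-\kappa/d$, and Lemma \ref{pieces} gives
$$
\|a_R(\sqrt{-\Delta})\|_{L^{p_0'}\to L^{p_0}}\le C_\eps L^{2d\sigma_0-2+\eps},\qquad
\|a_R(\sqrt{-\Delta})\|_{L^1\to L^\infty}\le CL^{d-2-\frac{\kappa(d-1)}2}.
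$$
Choose $\vartheta\in(0,1)$ with $1/d=(1-\vartheta)\sigma_0+\vartheta/2$. Then $(1-\vartheta)(2d\sigma_0-2)+\vartheta(d-2)=0$, and interpolation yields
$$
\|a_R(\sqrt{-\Delta})\|_{L^{p'}\to L^p}\le C_\eps L^{\eps-\frac{\vartheta\kappa(d-1)}2}.
$$
For small $\eps$ the exponent is negative, so the sum over the $O(\log(2L))$ values of $R$ is bounded.

Finally let $R=xL^{1-\kappa}$ with $x>1$. By \eqref{mu} and \eqref{p2} with $\sigma=1/d$ and $\eps=1$,
$$
\|a_R(\sqrt{-\Delta})\|_{L^{p'}\to L^p}\le CLRe^{-\mu R/4}\le CL^2xe^{-L^\kappa x/8}\le Cx^{-1}.
$$
These terms also have a bounded sum over dyadic $R$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

Let $Q=[-N,N]^d$ and $I_j=[j,j+1]$. For $F\in L^2\cap L^{p'}(X\times\R)$ put
$$
\mathcal E_jF=\int_{I_j}e^{-it\Delta}P_QF(\cdot,t)\,dt.
$$
By duality,
\begin{equation}\label{diag}
\|\mathcal E_jF\|_{L^2(X)}\le A_p(N)\|F\|_{L^{p'}(X\times I_j)}.
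\end{equation}
The next lemma shows that two separated time intervals interact with the full Euclidean decay, and that only the periodic constant $K_p(N)$ enters.

\begin{lemma}\label{off}
Let $2<p<\infty$ and $|j-l|\ge2$. Then
$$
|\langle\mathcal E_jF,\mathcal E_lG\rangle|\le C|j-l|^{-n\sigma}K_p(N)^2
\|F\|_{L^{p'}(X\times I_j)}\|G\|_{L^{p'}(X\times I_l)}.
$$
\end{lemma}

\begin{proof}
By symmetry and translation in time, we may take $j=0$ and $l=D\ge2$. The cutoff to $\xi\in[-N,N]^n$ is bounded on $L^{p'}$ uniformly in $N$. We absorb it into $F$ and $G$, and so replace $P_Q$ by the cutoff $\Pi$ to $k\in[-N,N]^m$.

Let $\varphi(y)=(\pi D)^{-n/4}e^{-|y|^2/(2D)}$ and $\varphi_t=e^{it\Delta_y}\varphi$. Then $\|\varphi\|_{L^2}=1$, and by scaling
\begin{equation}\label{gauss}
\|\varphi_t\|_{L^{p'}(\R^n)}\le CD^{n\sigma/2},\qquad 0\le t\le2D.
\end{equation}
For $u\in L^2(X)$ and $a,\xi\in\R^n$, define a function on $\T^m$ by
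$$
Wu(a,\xi)=\int_{\R^n}u(\cdot,y)\varphi(y-a)e^{-i\xi\cdot y}\,dy.
$$
Plancherel's theorem gives
\begin{equation}\label{moyal}
\langle u,v\rangle_{L^2(X)}=(2\pi)^{-n}\iint\langle Wu(a,\xi),Wv(a,\xi)\rangle_{L^2(\T^m)}\,da\,d\xi.
\end{equation}

\emph{Step 1: one wave packet.} Put
\begin{align*}
\widetilde F(x,t;b,\xi)&=\int_{\R^n}F(x,y,t)\overline{\varphi_t(y-b)}e^{-i\xi\cdot y}\,dy,\\
h_F(b,t,\xi)&=\int_{\T^m}|\widetilde F(x,t;b,\xi)|^{p'}dx,\\
g_F(b,t)&=\int_X|F(x,y,t)\varphi_t(y-b)|^{p'}dx\,dy.
\end{align*}
The flow $e^{it\Delta_y}$ sends $e^{i\xi\cdot y}\varphi(y-a)$ to $e^{i\xi\cdot y-it|\xi|^2}\varphi_t(y-a-2t\xi)$. Hence
$$
W\mathcal E_0F(a,\xi)=\int_{I_0}e^{it|\xi|^2}e^{-it\Delta_x}\Pi\widetilde F(\cdot,t;a+2t\xi,\xi)\,dt.
$$
The dual Strichartz estimate on $\T^m$, followed by H\"older's inequality in $t$, gives
\begin{equation}\label{packet}
\begin{aligned}
\|W\mathcal E_0F(a,\xi)\|_{L^2(\T^m)}
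&\le K_p(N)\Big(\int_{I_0}h_F(a+2t\xi,t,\xi)\,dt\Big)^{1/p'}\\
&\le K_p(N)\,U_F(a,\xi)^{1/p}\,Z_F(a,\xi)^{2\sigma},
\end{aligned}
\end{equation}
where
$$
U_F(a,\xi)=\int_{I_0}\frac{h_F(a+2t\xi,t,\xi)^{p-1}}{g_F(a+2t\xi,t)^{p-2}}\,dt,\qquad
Z_F(a,\xi)=\int_{I_0}g_F(a+2t\xi,t)\,dt.
$$
If $g_F$ vanishes then so does $h_F$, and the quotient is read as $0$. The same estimate holds for $\mathcal E_DG$, with $I_D$ in place of $I_0$.

\emph{Step 2: integration over all packets.} By \eqref{gauss},
\begin{equation}\label{mass}
M_F:=\int_{I_0}\int_{\R^n}g_F(b,t)\,db\,dt\le C\big(D^{n\sigma/2}\|F\|_{L^{p'}(X\times I_0)}\big)^{p'},
\end{equation}
and likewise for $M_G$. Since $p'(p-1)=p$, the inequalities of Minkowski and Hausdorff--Young give
$$
\|h_F(b,t,\cdot)\|_{L^{p-1}(\R^n)}\le\int_{\T^m}\|\widetilde F(x,t;b,\cdot)\|_{L^p(\R^n)}^{p'}\,dx\le Cg_F(b,t).
$$
Substituting $b=a+2t\xi$ and integrating first in $\xi$, we deduce that
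\begin{equation}\label{one}
\iint U_F\,da\,d\xi\le CM_F,\qquad \iint U_G\,da\,d\xi\le CM_G.
\end{equation}
For $s\in I_0$ and $t\in I_D$, the linear map $(a,\xi)\mapsto(a+2s\xi,a+2t\xi)$ has determinant $(2(t-s))^n\ge D^n$. Therefore
\begin{equation}\label{two}
\iint Z_FZ_G\,da\,d\xi\le D^{-n}M_FM_G.
\end{equation}

Insert \eqref{packet} in \eqref{moyal} and apply H\"older's inequality with $\frac1p+\frac1p+2\sigma=1$. By \eqref{one} and \eqref{two},
$$
|\langle\mathcal E_0F,\mathcal E_DG\rangle|\le CK_p(N)^2D^{-2n\sigma}(M_FM_G)^{1/p'}.
$$
The lemma now follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $\alpha_j=\|F\|_{L^{p'}(X\times I_j)}$ for $0\le j<T$. By \eqref{diag} and Lemma \ref{off},
$$
\Big\|\sum_{j=0}^{T-1}\mathcal E_jF\Big\|_{L^2}^2\le3A_p(N)^2\sum_j\alpha_j^2
+CK_p(N)^2\sum_{j\ne l}\frac{\alpha_j\alpha_l}{|j-l|^{n\sigma}}.
$$
The first sum is at most $\|\alpha\|_{\ell^{q'}}^2$, because $q'<2$. In the second sum we use
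$$
|j-l|^{-n\sigma}\le\max\big(1,T^{\frac2q-n\sigma}\big)|j-l|^{-\frac2q}
$$
and the discrete Hardy--Littlewood--Sobolev inequality, which applies since $0<2/q<1$. By duality,
$$
A_{p,q}(T,N)\le CA_p(N)+C\max\big(1,T^{\frac1q-\frac{n\sigma}2}\big)K_p(N).
$$
Proposition \ref{sharp}(iii), proved below, gives $K_p(N)\le CA_p(N)$ when $T=1$. This yields the upper bound in \eqref{long}. The lower bound follows from Proposition \ref{sharp}(iii) and the trivial inequality $A_{p,q}(T,N)\ge A_p(N)$.

The last assertion follows from \eqref{long} and \eqref{known}, once we note that $B\ge1$. Indeed, if the exponent of $N$ in the first term of $B$ is negative, then the exponent of $T$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T=\lfloor(\lambda\delta)^{-1}\rfloor$ and $N=2\lambda$. Take $f\in L^2\cap L^{p'}(X)$ with $\|f\|_{L^{p'}}=1$, and put $F=e^{-it\lambda^2}f$ for $0\le t\le T$. With $s=|\zeta|^2-\lambda^2$, the Fourier transform of $\mathcal E_jF$ is $\mathbf 1_Q\hat f\int_{I_j}e^{its}dt$. On $S$ we have $|s|\le3\lambda\delta\le3/T$, so that $|\int_0^Te^{its}dt|\ge T/2$. Hence
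$$
\|P_{\lambda,\delta}f\|_{L^2}\le\frac2T\Big\|\sum_{j=0}^{T-1}\mathcal E_jF\Big\|_{L^2}.
$$
For $l\in\Z$, the set $Q\cap\{|s-l|\le1/2\}$ lies either in a fixed ball or in a shell $\{||\zeta|-\nu|\le1/\nu\}$ with $1\le\nu\le C\lambda$. On this set $|\int_{I_j}e^{its}dt|\le C(1+|l|)^{-1}$. Thus the dual forms of \eqref{bern1} and Theorem \ref{th1} give
$$
\|\mathcal E_jF\|_{L^2}^2\le C_\eps\lambda^\eps(1+\lambda^{2d\sigma-2}).
$$
Using Lemma \ref{off} for the separated pairs, we obtain
$$
\|P_{\lambda,\delta}\|_{L^2\to L^p}^2\le C_\eps\lambda^\eps\frac{1+\lambda^{2d\sigma-2}}T
+CK_p(2\lambda)^2\log(2T)\big(T^{-1}+T^{-n\sigma}\big).
$$
We must bound this by $C_\eps\delta^{-\eps}(\lambda^{2d\sigma-2}T^{-1}+T^{-n\sigma})$. Note that $\lambda,T\le\delta^{-1}$. Also $T^{-1}\le T^{-n\sigma}$ if $n\sigma\le1$, while $1\le\lambda^{2d\sigma-2}$ if $n\sigma\ge1$. If $p\le2+4/m$, then $K_p(2\lambda)\le C_\eps\lambda^\eps$ by \eqref{known}, and the bound follows. If $p>2+4/m$ and $n\ge m+2$, then $n\sigma\ge1$ and $K_p(2\lambda)^2\le C_\eps\lambda^{2d\sigma-2+\eps}$, and the bound follows again.
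\end{proof}

\section{Sharpness: Proof of Proposition \ref{sharp}}\label{s6}

For part (i) we adapt the two examples of \cite{GM1}. First let $\hat f=\mathbf 1_S$, with $S$ as in Section \ref{s3}. There are at least $c\lambda^m$ points $k\in\Z^m$ with $|k|\le\lambda/2$. For each of them, the slice of $S$ contains an annulus of radius at least $\lambda/2$ and width at least $\delta$. Thus $|S|\ge c\lambda^{d-1}\delta$. Since $|f|\ge|S|/2$ on a ball of radius $c/\lambda$,
$$
\|f\|_{L^p}/\|f\|_{L^2}\ge c|S|^{\frac12}\lambda^{-\frac dp}\ge c\lambda^{d\sigma-\frac12}\delta^{\frac12}.
$$
Next let $r=\sqrt{\lambda\delta}$, which may now be smaller than $1$. Let $E$ be the set of frequencies with $k_1=\lambda$ whose other coordinates are at most $r/\sqrt d$ in absolute value. Then $E\subset S$ and $|E|\approx r^n(1+r)^{m-1}$. If $\hat f=\mathbf 1_E$, then $|f|\ge|E|/2$ on the set where $|y|\le c/r$ and $|x_i|\le c/(1+r)$ for $2\le i\le m$. That set has measure at least $c/|E|$. Hence $\|f\|_{L^p}/\|f\|_{L^2}\ge c|E|^\sigma$, which proves (i).

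For part (ii), fix a nonzero Schwartz function $\phi$ on $\R^n$ with $\hat\phi$ supported in $[-1,1]^n$. Let $f=e^{ijx_1}\phi(\sqrt\eta\,y)$. Then
$$
(-\Delta-j^2-i\eta)^{-1}f=\eta^{-1}e^{ijx_1}\big[(-\Delta_y-i)^{-1}\phi\big](\sqrt\eta\,y).
$$
The quotient of the two norms in \eqref{res} is therefore $c\eta^{-1+n/d}=c\eta^{-m/d}$.

For part (iii), let $g$ be an $L^2$-normalized trigonometric polynomial at which $K_p(N)$ is attained, and put
$$
f(x,y)=g(x)\phi^T(y),\qquad \phi^T(y)=T^{-n/4}\phi(y/\sqrt T).
$$
Then $\hat f$ is supported in $[-N,N]^d$ and $\|f\|_{L^2}\approx1$. By scaling, $\|e^{it\Delta_y}\phi^T\|_{L^p}\ge cT^{-n\sigma/2}$ for $0\le t\le T$. Since $e^{it\Delta_x}$ has period $2\pi$,
$$
\|e^{it\Delta}f\|_{L^p(X\times[2\pi l,2\pi l+1])}\ge cT^{-n\sigma/2}K_p(N)
$$
for every integer $l\ge0$ with $2\pi l+1\le T$. There are at least $cT$ such $l$. Each of these time intervals is covered by at most two of the intervals $I_j$, $0\le j<T$, and no $I_j$ is used twice. Taking the $\ell^q$ norm proves (iii). \qed

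\begin{remark}
Let $d\ge3$ and $\kappa>0$. The factor $\lambda^\eps$ in Theorem \ref{th1} can be dropped when $p\ge2d/(d-2)$ and $\delta\ge\lambda^{-1+\kappa}$. Indeed, for $\lambda\ge2$ the point $z=\lambda^2+i\lambda\delta$ lies in $\Omega_{\kappa/3}$, and \eqref{shell} gives
$$
\|P_{\lambda,\delta}f\|_{L^2}^2\le10\lambda\delta\operatorname{Im}\langle(-\Delta-z)^{-1}f,f\rangle.
$$
Theorem \ref{th2} and duality then give the case $p=2d/(d-2)$, and \eqref{bern2} gives larger $p$. Our argument does not prove \eqref{conj} on the torus itself, since both Lemma \ref{cap} and \eqref{first} require $n\ge1$.
\end{remark}

\end{document}
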